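\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introthm}{Theorem}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
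\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Finite generation of cohomology and Hopf Galois extensions]{Finite generation of cohomology ascends along Hopf Galois extensions only for semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an arbitrary field $\bfk$. We prove that the finite generation condition (Fg) for Hochschild cohomology ascends along all $H$-Galois extensions if and only if $H$ is semisimple, and that it descends along all of them if and only if $H$ is cosemisimple.

The main step is a construction. For every nonsemisimple $H$ with finitely generated cohomology, we produce an augmented $H$-module algebra $A$ satisfying (Fg) such that neither $\rmH^*(A\#H,\bfk)$ nor $\HH^*(A\#H)$ is finitely generated, even modulo nilpotent elements. In particular, finite generation fails for skew group algebras over every finite group of order divisible by the characteristic. For these algebras the \c{S}tefan spectral sequence has a finitely generated second page and nonzero differentials on infinitely many pages.
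\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over a field $\bfk$, and let $B/A$ be an $H$-Galois extension of finite-dimensional algebras. The cohomologies of these three algebras are linked by the spectral sequence of \c{S}tefan \cite{Ste95},
\begin{equation}\label{eq:Stefan}
\rmE_2^{p,q}=\rmH^p(H,\HH^q(A,N))\Longrightarrow \HH^{p+q}(B,N).
\end{equation}
Liu, Nie, Zhou and Zhu \cite{LNZZ26} proved that \eqref{eq:Stefan} is multiplicative when $B/A$ is faithfully flat. They proposed it as a tool for a question of Andruskiewitsch and Natale \cite[Question 1.1]{AN26}, which arises from the finite generation conjecture of Etingof and Ostrik \cite{EO04}: does an extension of two Hopf algebras with finitely generated cohomology again have finitely generated cohomology?

The spectral sequence depends only on the Galois structure of the extension. The basic problem is therefore whether finite generation passes from $A$ and $H$ to $B$ in an arbitrary Hopf Galois extension. There are several positive results.
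\begin{itemize}
\item For finite groups, the norm map of Evens \cite{Eve91} supplies enough permanent cycles.
\item Bergh \cite{Ber23}, extending work of Linckelmann \cite{Lin11}, showed that the condition (Fg) of \cite{EHSST04} is invariant under separable equivalence. This covers skew group algebras when the group order is invertible.
\item For groups of arbitrary order, Nguyen and Witherspoon \cite[Theorem 3.1]{NW14} proved that $\rmH^*(A\#\bfk G,\bfk)$ is Noetherian, assuming that suitable permanent cycles exist.
\item Nguyen, Wang and Witherspoon \cite{NWW21} treated smash and crossed products in positive characteristic, assuming that the spectral sequence collapses.
\end{itemize}
See also \cite{AJN25} for bosonizations. To our knowledge it was not known whether such extra hypotheses are needed, even for a cyclic group of prime order.

We show that they are needed for every nonsemisimple Hopf algebra with finitely generated cohomology. After preliminaries in Section~\ref{sec:prelim}, we attach in Section~\ref{sec:gluing} an algebra $T(\Lambda,W,\varphi)$ to a map of $\Lambda$-bimodules $\varphi\colon W\to\Lambda$. A Hochschild class of $\Lambda$ lifts to this algebra if its left and right actions on the cone of $\varphi$ agree (Proposition~\ref{prop:lift}). In the other direction, every cohomology class of the trivial module satisfies a constraint of the same kind (Proposition~\ref{prop:obstruction}).

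In Section~\ref{sec:example} we take $W$ to be an $H$-equivariant bimodule built from a non-nilpotent class $t\in\rmH^{2d}(H,\bfk)$. The idea is to view $W$ as a correspondence from the affine line to itself, with equation
\[
\frac{x_1^{d+2}-x_2^{d+2}}{x_1-x_2}+tx_1=0 .
\]
Forgetting the action of $H$ sets $t=0$, and then the function $x^{d+2}$ is invariant under the correspondence. For $t\ne0$ the curve has a branch through the origin along which $x_1$ and $x_2$ vanish to different orders, so no nonconstant polynomial is invariant. This leads to the following result.

\begin{introthm}[Theorem~\ref{thm:example}]
Suppose that $\rmH^*(H,\bfk)$ contains a non-nilpotent homogeneous element of positive degree. Then there is a finite-dimensional augmented $H$-module algebra $A$ satisfying (Fg) such that neither $\rmH^*(A\#H,\bfk)$ nor $\HH^*(A\#H)$ is finitely generated, even modulo nilpotent elements.
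\end{introthm}

In Section~\ref{sec:main} we combine this with a separability argument and with duality to obtain the main result. It requires no assumption on the field or on the cohomology of $H$.

\begin{introthm}[Theorem~\ref{thm:main}]
Let $H$ be a finite-dimensional Hopf algebra.
\begin{itemize}
\item[(1)] The condition (Fg) passes from $A$ to $B$ in every $H$-Galois extension $B/A$ if and only if $H$ is semisimple.
\item[(2)] The condition (Fg) passes from $B$ to $A$ in every $H$-Galois extension $B/A$ if and only if $H$ is cosemisimple.
\end{itemize}
\end{introthm}

The ``if'' parts follow the method of \cite{Lin11,Ber23}; the new content lies in the converses. We also deduce that for modular skew group algebras the spectral sequence \eqref{eq:Stefan} need not degenerate at any page, even when its second page is finitely generated (Corollary~\ref{cor:SS}). The paper ends with examples.

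The algebra $A$ of Theorem~\ref{thm:example} is not a Hopf algebra, so we do not decide the question of Andruskiewitsch and Natale or the conjecture of Etingof and Ostrik. What we show is that the question has a negative answer, in every characteristic, once the kernel is only required to be an augmented algebra. Multiplicativity of \eqref{eq:Stefan} alone therefore cannot prove it.

Several ingredients have earlier sources. The algebra $T(\Lambda,W,\varphi)$ is a variant of the gluing construction of MacPherson and Vilonen \cite{MV86}, and we analyse it through a stratifying ideal, as in \cite{KN09}. The bimodule $W$ comes from one of Carlson's modules $L_\zeta$ \cite{Car84}. Finite correspondences that admit no quotient are familiar in algebraic geometry; see \cite{Kol12}. The ring that witnesses infinite generation has the same shape as in Xu's counterexample \cite{Xu08} to the Snashall--Solberg conjecture \cite{SS04}; see also \cite{WZ26}.

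Except for cohomology rings and the polynomial rings used to describe them, all algebras and modules are finite-dimensional over $\bfk$. We write $\ot$ for $\ot_\bfk$, $\Lambda^e$ for $\Lambda\ot\Lambda^{\op}$, and $\calD(\Lambda)$ for the bounded derived category of left $\Lambda$-modules.

\section{Finiteness conditions and central actions}\label{sec:prelim}

\subsection{Finiteness conditions}

For an augmented algebra $\Lambda$ and a module $V$, put $\rmH^*(\Lambda,V)=\Ext^*_\Lambda(\bfk,V)$.

\begin{definition}
An algebra $\Lambda$ satisfies \textbf{(Fg)} if $\HH^*(\Lambda,N)$ is a Noetherian $\HH^*(\Lambda)$-module for every bimodule $N$. An augmented algebra $\Lambda$ has \textbf{finitely generated cohomology} if $\rmH^*(\Lambda,\bfk)$ is a finitely generated algebra and every $\rmH^*(\Lambda,V)$ is a finitely generated module over it.
\end{definition}

Other forms of (Fg) are discussed in \cite{EHSST04,NWW21}. The condition is Morita invariant, and it implies that the graded commutative algebra $\HH^*(\Lambda)$ is finitely generated.

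\begin{lemma}\label{lem:Fg-fgc}
An augmented algebra $\Lambda$ satisfying (Fg) has finitely generated cohomology. Moreover, $\rmH^*(\Lambda,\bfk)$ is a finite module over its graded center.
\end{lemma}

\begin{proof}
We have $\rmH^*(\Lambda,V)=\HH^*(\Lambda,V)$, where $\Lambda$ acts on the right of $V$ through the augmentation. The ring $\HH^*(\Lambda)$ acts through the homomorphism $\HH^*(\Lambda)\to\rmH^*(\Lambda,\bfk)$, whose image is finitely generated and graded central.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $U$ be a direct summand of a module $Y$. If $\Ext^*(Y,N)$ is Noetherian over $\Ext^*(Y,Y)$, then $\Ext^*(U,N)$ is Noetherian over $\Ext^*(U,U)$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\Ext^*(Y,Y)$ and let $\pi\in\mathcal A$ be the projection onto $U$. Every $\pi\mathcal A\pi$-submodule $M$ of $\Ext^*(Y,N)\pi$ satisfies $M=(M\mathcal A)\pi$. Hence ascending chains of such submodules stabilize.
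\end{proof}

\begin{lemma}\label{lem:nonnil}
Let $H$ be a nonsemisimple Hopf algebra with finitely generated cohomology. Then $\rmH^*(H,\bfk)$ contains a non-nilpotent homogeneous element of positive degree.
\end{lemma}

\begin{proof}
Otherwise the finitely generated graded commutative algebra $\rmH^*(H,\bfk)$ is finite-dimensional, and hence so is $\rmH^*(H,H/\operatorname{rad}H)$. Then $\bfk$ has finite projective dimension. Since $H$ is self-injective, $\bfk$ is projective, and so $H$ is semisimple.
\end{proof}

\subsection{Central actions on derived categories}

Regard a class $\gamma\in\HH^n(\Lambda)$ as a morphism $\Lambda\to\Lambda[n]$ in $\calD(\Lambda^e)$. We only use even $n$, so no signs occur. For a complex $U$ with a left or a right action of $\Lambda$, put respectively
\[
\gamma_1=\gamma\ot^{\mathbb L}_\Lambda\id_U\colon U\to U[n],\qquad
\gamma_2=\id_U\ot^{\mathbb L}_\Lambda\gamma\colon U\to U[n].
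\]
These transformations are natural in $U$ and commute with the shift. On $U\ot^{\mathbb L}_\Lambda V$ we have $\gamma_2\ot\id_V=\id_U\ot\gamma_1$. In this way the commutative ring $\HH^{\ev}(\Lambda)\ot\HH^{\ev}(\Lambda)$ acts on $\calD(\Lambda^e)$, commuting with all morphisms. We say that an element $z$ \textbf{kills} $U$ if the morphism $z_U$ is zero. For instance, $\gamma_1-\gamma_2$ kills the bimodule $\Lambda$.

\begin{lemma}\label{lem:product}
Let $W\to\Lambda\to X\to W[1]$ be a triangle in $\calD(\Lambda^e)$. If $z$ kills $\Lambda$ and $z'$ kills $W$, then $z'z$ kills $X$.
\end{lemma}

\begin{proof}
The morphism $z_X$ vanishes on $\Lambda\to X$, so it factors through $W[1]$. By naturality, $z'_Xz_X$ factors through $z'_{W[1]}=0$.
\end{proof}

\section{Gluing along a bimodule map}\label{sec:gluing}

In this section $\Lambda$ is an algebra, $W$ is a $\Lambda$-bimodule that is projective on each side, and $\varphi\colon W\to\Lambda$ is a bimodule map. We put $X=\Cone(\varphi)\in\calD(\Lambda^e)$.

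\subsection{The construction}

Let $q$ be a symbol commuting with $\Lambda$. Define
\[
T=T(\Lambda,W,\varphi)=\begin{pmatrix}\Lambda& W\\ q\Lambda&\Lambda\oplus qW\end{pmatrix},
\]
with matrix multiplication and the rule $wq=\varphi(w)$. Explicitly,
\[
\begin{pmatrix}a&w\\ qb&c+qv\end{pmatrix}
\begin{pmatrix}a'&w'\\ qb'&c'+qv'\end{pmatrix}
=\begin{pmatrix}aa'+\varphi(w)b'&aw'+wc'+\varphi(w)v'\\
q\bigl(ba'+cb'+\varphi(v)b'\bigr)&cc'+q\bigl(bw'+cv'+vc'+\varphi(v)v'\bigr)\end{pmatrix}.
\]
This product is associative because $\varphi$ is a bimodule map.

Let $e$ and $e'$ be the first and second diagonal idempotents. A $T$-module $V$ consists of two $\Lambda$-modules $eV$ and $e'V$, together with $\Lambda$-linear maps
\[
q\colon eV\to e'V,\qquad \mu_V\colon W\ot_\Lambda e'V\to eV,\qquad\text{such that}\quad \mu_V(w\ot qv)=\varphi(w)v .
\]

The right $\Lambda$-module $Te$ is free, and the left $\Lambda$-module $eT=\Lambda\oplus W$ is projective. Hence
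\[
J(U)=Te\ot_\Lambda U\ot_\Lambda eT
\]
is an exact functor from $\Lambda$-bimodules to $T$-bimodules. It is left adjoint to the exact functor $N\mapsto eNe$. Multiplication identifies $J(\Lambda)$ with the ideal $I=TeT$. The quotient $\ol\Lambda=T/I$ is a copy of $\Lambda$, and there are exact sequences
\begin{equation}\label{eq:res}
0\to eT\xrightarrow{\ q\cdot\ }e'T\to\ol\Lambda\to0,\qquad
0\to Te\ot_\Lambda W\to Te'\to\ol\Lambda\to0
\end{equation}
of $(\Lambda,T)$-bimodules and of $(T,\Lambda)$-bimodules, respectively. In particular, $\ol\Lambda$ has projective dimension at most one over $T$ on each side.

\subsection{Lifting Hochschild classes}

Call a homogeneous class $\gamma\in\HH^{\ev}(\Lambda)$ \textbf{balanced} if $\gamma_1-\gamma_2$ kills $X$. Write $\ol\gamma$ for the image of $\gamma$ under the functor $\calD(\Lambda^e)\to\calD(T^e)$ of restriction along $T\to\ol\Lambda$.

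\begin{proposition}\label{prop:lift}
For every balanced $\gamma\in\HH^n(\Lambda)$ there is a class $\widetilde\gamma\in\HH^n(T)$ that fits into a morphism of triangles
\begin{equation}\label{eq:lift}
\begin{tikzcd}
I\ar[r]\ar[d,"J(\gamma)"']&T\ar[r]\ar[d,"\widetilde\gamma"']&\ol\Lambda\ar[r,"\kappa"]\ar[d,"\ol\gamma"']&I[1]\ar[d,"{J(\gamma)[1]}"]\\
I[n]\ar[r]&T[n]\ar[r]&\ol\Lambda[n]\ar[r,"{\kappa[n]}"]&I[n+1].
\end{tikzcd}
\end{equation}
For every $T$-module $V$, the functor $e(-)$ sends the action of $\widetilde\gamma$ on $V$ to the action of $\gamma$ on $eV$.
\end{proposition}

\begin{proof}
It suffices to show that the right-hand square commutes. Let $U\in\calD(\Lambda^e)$. By the first sequence in \eqref{eq:res}, the complex of $(T,\Lambda)$-bimodules $\RHom_{T^{\op}}(\ol\Lambda,J(U))$ is computed by right multiplication by $q$ from $J(U)e'$ to $J(U)e$. Since $eTe'=W$, $eTe=\Lambda$ and $wq=\varphi(w)$, we obtain
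\[
\RHom_{T^{\op}}(\ol\Lambda,J(U))\cong Te\ot_\Lambda U\ot_\Lambda X[-1],
\]
naturally in $U$. The functor $\RHom_{T^{\op}}(\ol\Lambda,-)$ is right adjoint to restriction of the right action along $T\to\ol\Lambda$. Taking $U=\Lambda$ gives
\[
\Hom_{\calD(T^e)}(\ol\Lambda,I[j])\cong
\Hom_{\calD(T\ot\Lambda^{\op})}\bigl(\ol\Lambda,\,Te\ot_\Lambda X[j-1]\bigr).
\]
Under this isomorphism, postcomposition with $J(\gamma)$ becomes postcomposition with $\id_{Te}\ot(\gamma_1)_X$. Precomposition with $\ol\gamma$ becomes precomposition with $(\gamma_2)_{\ol\Lambda}$, which by naturality equals postcomposition with $\id_{Te}\ot(\gamma_2)_X$. The two operations agree because $\gamma$ is balanced. Applying them to $\kappa$ shows that the square commutes.

For the last assertion, multiply the left-hand square by $e$ on the left. Since $eI=eT$, we get $e\widetilde\gamma=(\gamma_1)_{eT}$. Now apply $-\ot^{\mathbb L}_TV$.
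\end{proof}

\begin{corollary}\label{cor:Fg}
Let $\Sigma$ be a finite set of balanced classes. Suppose that $\HH^*(\Lambda,N)$ is a finite $\bfk[\Sigma]$-module for every $\Lambda$-bimodule $N$. Then $T$ satisfies (Fg).
\end{corollary}

\begin{proof}
Let $P$ be the polynomial ring with one variable for each $\gamma\in\Sigma$, and let $N$ be a $T$-bimodule. By \eqref{eq:lift}, the exact sequence
\[
\Ext^*_{T^e}(\ol\Lambda,N)\to\HH^*(T,N)\to\Ext^*_{T^e}(I,N)
\]
is $P$-linear, where the variables act through $\ol\gamma$, $\widetilde\gamma$ and $J(\gamma)$, respectively. By adjunction, the last term is $\HH^*(\Lambda,eNe)$. The first term is $\Ext^*_{\Lambda^e}(\Lambda,N')$, where $N'=\RHom_{T^e}(\ol\Lambda^{\,e},N)$. By \eqref{eq:res}, the module $\ol\Lambda^{\,e}$ has finite projective dimension over $T^e$, so $N'$ has finite-dimensional total cohomology. Thus both outer terms are finite over $P$. It follows that $\HH^*(T,N)$ is Noetherian over $P$, and therefore over $\HH^*(T)$.
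\end{proof}

\subsection{A constraint on the cohomology of the trivial module}

Suppose now that $\Lambda$ has an augmentation $\epsilon$ with $\epsilon\varphi=0$. Applying $\epsilon$ to the upper left entry defines an augmentation of $T$. The trivial $T$-module has $e\bfk=\bfk$ and $e'\bfk=0$, so the exact functor $e(-)$ induces an algebra homomorphism
\[
\rmH^*(T,\bfk)\to\rmH^*(\Lambda,\bfk),\qquad c\mapsto ec .
\]
The complex $X\ot_\Lambda\bfk$ is the cone of the zero map $W\ot_\Lambda\bfk\to\bfk$. Let $r\colon X\ot_\Lambda\bfk\to\bfk$ be the projection.

\begin{proposition}\label{prop:obstruction}
For $n$ even and $c\in\rmH^n(T,\bfk)$, we have $(ec)\circ r=r[n]\circ(\id_X\ot ec)$.
\end{proposition}

\begin{proof}
Consider the functors
\[
F_0(V)=eV,\qquad F_1(V)=X\ot_\Lambda eV,\qquad F_2(V)=\Cone(\mu_V)
\]
from $T$-modules to complexes of $\Lambda$-modules. They are exact because $W$ is right projective, so they induce triangle functors $\calD(T)\to\calD(\Lambda)$. The identity of $eV$ and the map $\id_W\ot q$ define natural transformations $F_0\to F_1\to F_2$.

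For $V=\bfk$ we have $F_2(\bfk)=\bfk$. The composite $F_0(\bfk)\to F_2(\bfk)$ is the identity, and the map $F_1(\bfk)\to F_2(\bfk)$ is $r$. Naturality of $F_0\to F_2$ gives $F_2(c)=ec$. Naturality of $F_1\to F_2$ then gives the formula.
\end{proof}

\subsection{Smash products}

Let $H$ be a Hopf algebra. Suppose that $H$ acts on $W$ by bimodule endomorphisms, and that $\varphi$ is $H$-linear for the trivial action on $\Lambda$. Let $H$ act trivially on the three copies of $\Lambda$ in $T$, and by the given action on $W$ and $qW$. The multiplication formula shows that $T$ is an $H$-module algebra. In the augmented case, its augmentation is $H$-linear.

\begin{lemma}\label{lem:smash}
Make $W\ot H$ a bimodule over $\Lambda\ot H$ by
\[
(a\ot h)(w\ot g)(a'\ot h')=\sum a(h_{(1)}w)a'\ot h_{(2)}gh'.
\]
Then $W\ot H$ is projective on each side, and
\[
T\#H\cong T(\Lambda\ot H,\,W\ot H,\,\varphi\ot\id_H).
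\]
For a $\Lambda\ot H$-module $V$, we have $(W\ot H)\ot_{\Lambda\ot H}V=W\ot_\Lambda V$ with the diagonal action of $H$.
\end{lemma}

\begin{proof}
Right projectivity and the last assertion are immediate. The antipode of $H$ is bijective, so the map $w\ot g\mapsto\sum g_{(1)}w\ot g_{(2)}$ is bijective. It identifies the left module $W\ot H$ with the external tensor product of the projective modules ${}_\Lambda W$ and ${}_HH$.

The elements $e$, $e'$ and $q$ are $H$-invariant, so they commute with $H$ in $T\#H$. Moreover $(w\#g)q=\varphi(w)\#g$. Comparing the four matrix entries gives the isomorphism.
\end{proof}

\section{A smash product without finitely generated cohomology}\label{sec:example}

In this section $H$ is a Hopf algebra such that $\rmH^*(H,\bfk)$ has a non-nilpotent homogeneous element of positive degree. After squaring it, we may fix a non-nilpotent class
\[
t\in\rmH^{2d}(H,\bfk),\qquad d\geq1 .
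\]

\subsection{An equivariant bimodule}

Let $D=\bfk[s]/(s^2)$, so that $D^e=\bfk[s_1,s_2]/(s_1^2,s_2^2)$ and $\rmH^*(D,\bfk)=\bfk[\xi]$ with $|\xi|=1$. Let $x\in\HH^2(D)$ be the class of the exact sequence
\begin{equation}\label{eq:x}
0\to D\xrightarrow{\ 1\mapsto s_1+s_2\ }D^e\xrightarrow{\ s_1-s_2\ }D^e\to D\to0 .
\end{equation}
It acts on $\bfk$ as $\pm\xi^2$.

Put $Q=D^e\ot H$. On $\calD(Q)$ we have the left and right actions $x_1$ and $x_2$ of $x$. A class $h\in\rmH^{\ev}(H,\bfk)$ also acts on each $U=U\ot\bfk$, by $\id_U\ot h$, where $H$ acts diagonally on tensor products. Thus the commutative ring
\[
\calS=\bfk[x_1,x_2]\ot\rmH^{\ev}(H,\bfk)
\]
acts on $\calD(Q)$, commuting with all morphisms. By the K\"unneth formula,
\[
\calE=\Ext^*_Q(\bfk,\bfk)=\bfk[\xi_1]\ot\bfk[\xi_2]\ot\rmH^*(H,\bfk)
\]
is a graded tensor product, and $x_i$ acts on $\bfk$ as $\pm\xi_i^2$. Hence $\calS$ is a central subalgebra of $\calE$ and a direct summand of $\calE$ as an $\calS$-module.

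Put $m=2d+2$ and consider the following elements of degree $m$ in $\calS$:
\[
f=\sum_{i=0}^{d+1}x_1^ix_2^{d+1-i},\qquad F=f+tx_1 .
\]
Let $\Omega_Q^m\bfk$ be the $m$-th syzygy in the minimal projective resolution of $\bfk$. Then
\[
\Ext^j_Q(\Omega^m_Q\bfk,\bfk)=\calE^{j+m}\qquad\text{for all }j\geq0 .
\]
In particular, $F$ and $x_1^{d+1}$ are nonzero homomorphisms $\Omega^m_Q\bfk\to\bfk$. Define
\[
W_0=\Ker\bigl(F\colon\Omega_Q^m\bfk\to\bfk\bigr),\qquad \psi=x_1^{d+1}|_{W_0}\colon W_0\to\bfk .
\]

\begin{lemma}\label{lem:W0}
The $Q$-module $W_0$ has the following properties.
\begin{itemize}
\item[(a)] It is projective as a left and as a right $D$-module.
\item[(b)] The element $f$ kills $W_0$ in $\calD(D^e)$.
\item[(c)] If $z\in\calS$ is homogeneous and $z\psi=0$ in $\Ext^*_Q(W_0,\bfk)$, then $x_1^{d+1}z\in F\calS$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q'$ be one of the subalgebras $\bfk[s_1]/(s_1^2)$, $\bfk[s_2]/(s_2^2)$ and $D^e$ of $Q$. It is self-injective, and $Q$ is free over it. In the stable category of $Q'$, the module $W_0$ is therefore the fibre of the map $\Omega^m_{Q'}\bfk\to\bfk$ given by the restriction of $F$. The three restrictions of $F$ are $x_1^{d+1}$, $x_2^{d+1}$ and $f$.

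(a) The first two restrictions are isomorphisms $\Omega^m_{Q'}\bfk\to\bfk$, so their fibres are stably zero.

(b) Up to projective summands, $W_0$ is isomorphic over $D^e$ to $L=\Ker(f\colon\Omega^m_{D^e}\bfk\to\bfk)$. Classes of positive degree kill projective modules, so it suffices to show that $f$ kills $L$.

Grade $D^e$ by $\deg s_i=1$. The $j$-th term of the minimal resolution of $\bfk$ is generated in degree $j$. By \eqref{eq:x}, the operators $x_1$ and $x_2$ are homogeneous of internal degree $2$. Thus $f$ has internal degree $m$, and $L$ is a graded module. The ring $\Ext^*_{D^e}(\bfk,\bfk)=\bfk\langle\xi_1,\xi_2\rangle/(\xi_1\xi_2+\xi_2\xi_1)$ is a domain, and $f$ is a nonzero central element of it. The long exact sequence therefore gives
\[
\Ext^j_{D^e}(L,\bfk)=\Ext^{j+m}_{D^e}(\bfk,\bfk)\big/f\Ext^j_{D^e}(\bfk,\bfk),\qquad j\geq0 .
\]
Consequently $f$ annihilates $\Ext^*_{D^e}(L,\bfk)$, and the $j$-th term $P_j$ of the minimal graded resolution of $L$ is generated in degree $j+m$.

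Represent $f_L$ by a homogeneous cocycle $g\colon P_m\to L$ that lowers degrees by $m$. It sends the generators of $P_m$ into $L_m$. For every homomorphism $u\colon L\to\bfk$, the cocycle $ug$ represents $fu=0$, so $ug=0$ by minimality. Since $L$ is generated in degree $m$, the homomorphisms $u$ separate the elements of $L_m$. Hence $g=0$.

(c) In the exact sequence
\[
\calE^j\xrightarrow{\ F\ }\calE^{j+m}\longrightarrow\Ext^j_Q(W_0,\bfk),\qquad j=|z|,
\]
the element $x_1^{d+1}z$ maps to $z\psi$. So it lies in $F\calE\cap\calS=F\calS$.
\end{proof}

Let $\iota\colon\bfk\to D$ send $1$ to $s$, and let $H$ act trivially on $D$. Then
\[
\varphi_0=\iota\psi\colon W_0\to D
\]
is $Q$-linear. Put $X_0=\Cone(\varphi_0)$, and let $r_0\colon X_0\to\bfk$ be the map induced by the augmentation $\epsilon$ of $D$.

\begin{lemma}\label{lem:ann}
If $z\in\calS$ is homogeneous and $zr_0=0$ in $\Ext^*_Q(X_0,\bfk)$, then $x_1^{d+1}(x_1-x_2)z\in F\calS$.
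\end{lemma}

\begin{proof}
There is a morphism of triangles in $\calD(Q)$
\[
\begin{tikzcd}
W_0\ar[r,"\varphi_0"]\ar[d,"\psi"']&D\ar[r]\ar[d,equal]&X_0\ar[r,"\pi"]\ar[d,"r_0"']&W_0[1]\ar[d,"{\psi[1]}"]\\
\bfk\ar[r,"\iota"]&D\ar[r,"\epsilon"]&\bfk\ar[r,"\delta"]&\bfk[1].
\end{tikzcd}
\]
It gives $(z\psi)[1]\circ\pi=\delta\circ(zr_0)=0$, so $z\psi$ factors through $\varphi_0$. Since $x_1-x_2$ kills $D$, we obtain $(x_1-x_2)z\psi=0$. Now apply Lemma~\ref{lem:W0}(c).
\end{proof}

\subsection{The module algebra}

Let $D'$ be a second copy of $D$. Write $\rmH^*(D',\bfk)=\bfk[\eta]$, and let $y\in\HH^2(D')$ be the class \eqref{eq:x}. Define
\[
\Lambda=D\ot D',\qquad W=W_0\ot(D'\ot D'),\qquad \varphi=\varphi_0\ot\mathrm{mult},\qquad A=T(\Lambda,W,\varphi),
\]
where $D'\ot D'$ is the free $D'$-bimodule and $\mathrm{mult}\colon D'\ot D'\to D'$ is the multiplication. By Lemma~\ref{lem:W0}(a), $W$ is projective on each side. The image of $\varphi$ lies in $s\Lambda$. Hence $A$ is an augmented $H$-module algebra.

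We regard $x$ and $y$ as Hochschild classes of $\Lambda$ and of $\Lambda\ot H$. Since $D'\ot D'$ is a free bimodule,
\begin{equation}\label{eq:ykills}
y_1\text{ and }y_2\text{ kill both }W\text{ and }W\ot H .
\end{equation}

\begin{proposition}\label{prop:A-Fg}
The algebra $A$ satisfies (Fg).
\end{proposition}

\begin{proof}
We have
\[
x_1^{d+2}-x_2^{d+2}=f\cdot(x_1-x_2),\qquad y_1^2-y_2^2=(y_1+y_2)(y_1-y_2).
\]
In each product the second factor kills $\Lambda$. The first factor kills $W$, by Lemma~\ref{lem:W0}(b) and \eqref{eq:ykills}. By Lemma~\ref{lem:product}, the classes $x^{d+2}$ and $y^2$ are balanced.

The only simple $\Lambda$-bimodule is $\bfk$, and $\HH^*(\Lambda,\bfk)=\bfk[\xi]\ot\bfk[\eta]$ is finite over $\bfk[x^{d+2},y^2]$. By induction on the length, so is $\HH^*(\Lambda,N)$ for every bimodule $N$. Corollary~\ref{cor:Fg} now applies.
\end{proof}

\subsection{The cohomology of the smash product}

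Put $B=A\#H$. By Lemma~\ref{lem:smash},
\[
B=T(\Lambda\ot H,\,W\ot H,\,\varphi\ot\id_H).
\]
Since $\rmH^*(H,\bfk)$ is graded commutative and $t$ is not nilpotent, there is a $\bfk$-algebra homomorphism $\chi$ from $\rmH^*(H,\bfk)$ to a field $K$ with $\chi(t)\neq0$. If $\chr\bfk\neq2$, then $\chi$ vanishes in odd degrees. In every characteristic we therefore obtain an algebra homomorphism
\[
\theta\colon\rmH^*(B,\bfk)\xrightarrow{\ c\mapsto ec\ }\bfk[\xi]\ot\bfk[\eta]\ot\rmH^*(H,\bfk)\xrightarrow{\ \chi\ }\calR,\qquad
\calR=K\langle\xi,\eta\rangle/(\xi\eta+\eta\xi).
\]
The ring $\calR$ is a domain.

\begin{theorem}\label{thm:example}
Let $H$ be a Hopf algebra such that $\rmH^*(H,\bfk)$ contains a non-nilpotent homogeneous element of positive degree. Then the augmented $H$-module algebra $A$ satisfies (Fg), and hence has finitely generated cohomology. However, neither $\rmH^*(A\#H,\bfk)$ nor $\HH^*(A\#H)$ is a finitely generated algebra, even modulo the ideal generated by its nilpotent elements.
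\end{theorem}

\begin{proof}
The assertions about $A$ are Proposition~\ref{prop:A-Fg} and Lemma~\ref{lem:Fg-fgc}. We study the images of $\HH^*(B)\to\rmH^*(B,\bfk)\to\calR$.

\medskip
\textbf{Step 1}: The image of $\HH^*(B)$ in $\calR$ contains $\xi^{2j}\eta^4$ for all $j\geq0$.

We have
\[
x_1^jy_1^2-x_2^jy_2^2=y_1\,(x_1^jy_1-x_2^jy_2)+x_2^jy_2\,(y_1-y_2).
\]
The two factors in parentheses kill $\Lambda\ot H$, and the other two kill $W\ot H$ by \eqref{eq:ykills}. By Lemma~\ref{lem:product}, the class $x^jy^2$ is balanced. By Proposition~\ref{prop:lift}, it lifts to a class in $\HH^*(B)$ whose image in $\calR$ is $\pm\xi^{2j}\eta^4$.

\medskip
In Steps 2--4 we show that the image of $\theta$ lies in $K+\eta\calR$. Let $c\in\rmH^*(B,\bfk)$ be homogeneous. Let
\[
c_0\in\rmH^*(D\ot H,\bfk)=\bfk[\xi]\ot\rmH^*(H,\bfk)
\]
be the restriction of $e(c^2)$ to $D\ot H\subseteq\Lambda\ot H$. It is obtained by setting $\eta=0$.

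We can write $c_0=a(x)+b$, where $a(x)\in\bfk[x]\ot\rmH^{\ev}(H,\bfk)$ is homogeneous and $b^2=0$. In characteristic $2$ this holds with $b=0$, because $c_0$ is a square in a commutative ring. In other characteristics, $c_0$ has even degree, and we take for $b$ its component in $\xi\,\bfk[x]\ot\rmH^{\mathrm{odd}}(H,\bfk)$. In both cases $a(x)$ is central and $\chi(b)=0$.

\medskip
\textbf{Step 2}: We transfer the constraint of Proposition~\ref{prop:obstruction} to $D\ot H$.

Let $\Phi=X_0\ot_D-$, viewed as an endofunctor of $\calD(D\ot H)$ with $H$ acting diagonally. For a $\Lambda\ot H$-module $V$, Lemma~\ref{lem:smash} gives
\[
(W\ot H)\ot_{\Lambda\ot H}V=(W_0\ot_DV)\ot D'.
\]
The map $u\mapsto u\ot1$ from $W_0\ot_DV$ to this module is $D\ot H$-linear, natural in $V$, and compatible with the maps to $V$. So it defines a natural transformation
\[
\Phi(V)\longrightarrow\Cone(\varphi\ot\id_H)\ot_{\Lambda\ot H}V
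\]
of functors to $\calD(D\ot H)$. For $V=\bfk$, its composite with $r$ is the projection $r'\colon\Phi(\bfk)\to\bfk$. Applying Proposition~\ref{prop:obstruction} to $c^2$, we obtain
\begin{equation}\label{eq:constraint}
c_0\circ r'=r'\circ\Phi(c_0)\qquad\text{in}\quad\calM=\Ext^*_{D\ot H}(\Phi(\bfk),\bfk).
\end{equation}

\medskip
\textbf{Step 3}: We show that
\begin{equation}\label{eq:divides}
x_1^{d+1}(x_1-x_2)\bigl(a(x_1)-a(x_2)\bigr)^3\in F\calS .
\end{equation}

The terms of $X_0$ are projective right $D$-modules. Adjunction therefore gives an isomorphism $\calM\cong\Ext^*_Q(X_0,\bfk)$, under which $r'$ corresponds to $r_0$. We compare the actions on the two sides.
\begin{itemize}
\item Postcomposition with $x$ equals, by naturality, precomposition with the left action of $x$ on $X_0\ot_D\bfk$. This is the action of $x_1$.
\item Precomposition with $\Phi(x)$ is the action of $x_2$, since $\id_{X_0}\ot x_1=x_2\ot\id_\bfk$ on $X_0\ot_D\bfk$.
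\item For $h\in\rmH^{\ev}(H,\bfk)$ we have $\Phi(h)=\id_{\Phi(\bfk)}\ot h$. So postcomposition with $h$ and precomposition with $\Phi(h)$ both give the action of $h\in\calS$.
\end{itemize}
Let $\nu$ be the operator $u\mapsto b\circ u-u\circ\Phi(b)$ on $\calM$. Then \eqref{eq:constraint} reads
\[
\bigl(a(x_1)-a(x_2)\bigr)r_0=-\nu r_0 .
\]
The operator $\nu$ is a difference of two commuting operators of square zero, so $\nu^3=0$. It commutes with $a(x_1)-a(x_2)$ because $a(x)$ is central. Hence $(a(x_1)-a(x_2))^3r_0=0$, and Lemma~\ref{lem:ann} gives \eqref{eq:divides}.

\medskip
\textbf{Step 4}: We show that $\theta(c)\in K+\eta\calR$.

Apply $\chi$ to \eqref{eq:divides}. Write $\tau=\chi(t)\neq0$ and $\ol a=\chi(a)\in K[x]$. The polynomial $\chi(F)=f+\tau x_1$ vanishes at the origin, and its partial derivative with respect to $x_1$ is $\tau$ there. So there is a power series $u\in x_2K[[x_2]]$ with
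\[
f(u,x_2)+\tau u=0 .
\]
Since $f$ is homogeneous of degree $d+1\geq2$ and $f(0,x_2)=x_2^{d+1}$, we have
\[
u=-\tau^{-1}x_2^{d+1}+\text{higher order terms}.
\]
In particular $u\neq0$ and $u\neq x_2$. Substituting $x_1=u$ in \eqref{eq:divides} gives $\ol a(u)=\ol a(x_2)$.

Suppose that $\ol a-\ol a(0)$ is nonzero and vanishes to order $\ell\geq1$ at $0$. Comparing orders of vanishing gives $(d+1)\ell=\ell$, which is impossible. So $\ol a$ is constant. The image of $\theta(c)^2$ in $\calR/\eta\calR=K[\xi]$ is $\ol a(\pm\xi^2)$, so the image of $\theta(c)$ is constant too.

\medskip
\textbf{Step 5}: We conclude.

Let $\calR'$ be the image in $\calR$ of either $\HH^*(B)$ or $\rmH^*(B,\bfk)$. We have shown that $\calR'$ lies in $K+\eta\calR$ and contains $\xi^{2j}\eta^4$ for all $j$. For $n\geq0$, let $\calR_n$ be the $K$-span of the monomials $\xi^i\eta^l$ with $i\leq nl$. Each $\calR_n$ is a subalgebra, and every finite subset of $K+\eta\calR$ lies in some $\calR_n$. No $\calR_n$ contains all the elements $\xi^{2j}\eta^4$. Thus $\calR'$ is not finitely generated. Since $\calR$ is a domain, the surjection onto $\calR'$ sends every nilpotent element to zero.
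\end{proof}

\section{Ascent and descent along Hopf Galois extensions}\label{sec:main}

\subsection{The main theorem}

Let $B$ be a right $H$-comodule algebra with subalgebra of coinvariants $A$. Recall that $B/A$ is \textbf{$H$-Galois} if the map
\[
\beta\colon B\ot_AB\to B\ot H,\qquad b\ot b'\mapsto\sum bb'_{(0)}\ot b'_{(1)}
\]
is bijective. Every smash product $A\#H$ is an $H$-Galois extension of $A$.

We use two classical facts about a finite-dimensional Hopf algebra $H$ with dual $H^\vee$. First, in an $H$-Galois extension, $B$ is projective over $A$ on each side \cite{KT81}. Second, if $A_0$ is an $H^\vee$-module algebra, then $A_0\#H^\vee$ is an $H$-module algebra and
\begin{equation}\label{eq:duality}
(A_0\#H^\vee)\#H\cong M_n(A_0),\qquad n=\dim H;
\end{equation}
see \cite[Section 9.4]{Mon93}.

The next statement is an application of the method of \cite{Lin11,Ber23}. We include the short proof.

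\begin{proposition}\label{prop:positive}
Let $B/A$ be an $H$-Galois extension.
\begin{itemize}
\item[(a)] If $H$ is semisimple and $A$ satisfies (Fg), then so does $B$.
\item[(b)] If $H$ is cosemisimple and $B$ satisfies (Fg), then so does $A$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\omega\in H$ be a two-sided integral with $\epsilon(\omega)=1$, and put $\sigma=\beta^{-1}(1\ot\omega)$. For $b\in B$ we have $\beta(b\sigma)=b\ot\omega=\beta(\sigma b)$. Multiplication sends $\sigma$ to $1$. Hence $B$ is a direct summand of the bimodule $Y=B\ot_AB$, as observed in \cite{DT89}.

Since $B^e$ is projective over $A^e$, we have $\Ext^*_{B^e}(Y,N)\cong\HH^*(A,N)$ for every $B$-bimodule $N$. This module is Noetherian over $\HH^*(A)$, which acts through the induction map $\HH^*(A)\to\Ext^*_{B^e}(Y,Y)$. By Lemma~\ref{lem:summand}, $\HH^*(B,N)$ is Noetherian over $\HH^*(B)$.

(b) Let $\omega\in H^\vee$ be an integral with $\omega(1)=1$. The map $b\mapsto\sum b_{(0)}\omega(b_{(1)})$ makes $A$ a direct summand of the $A$-bimodule $B$. For an $A$-bimodule $N$ we have
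\[
\Ext^*_{A^e}(B,N)\cong\HH^*\bigl(B,\Hom_{A^e}(B^e,N)\bigr).
\]
This module is Noetherian over $\HH^*(B)$, which acts through the restriction map $\HH^*(B)\to\Ext^*_{A^e}(B,B)$. Lemma~\ref{lem:summand} applies again.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional Hopf algebra over an arbitrary field.
\begin{itemize}
\item[(1)] The following are equivalent:
\begin{itemize}
\item[(a)] $H$ is semisimple;
\item[(b)] in every $H$-Galois extension $B/A$, if $A$ satisfies (Fg), then so does $B$;
\item[(c)] for every augmented $H$-module algebra $A$ satisfying (Fg), the algebra $A\#H$ has finitely generated cohomology.
\end{itemize}
\item[(2)] The following are equivalent:
\begin{itemize}
\item[(a)] $H$ is cosemisimple;
\item[(b)] in every $H$-Galois extension $B/A$, if $B$ satisfies (Fg), then so does $A$;
\item[(c)] for every $H$-module algebra $A$, if $A\#H$ satisfies (Fg), then so does $A$.
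\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) Proposition~\ref{prop:positive}(a) gives (a)$\Rightarrow$(b), and Lemma~\ref{lem:Fg-fgc} gives (b)$\Rightarrow$(c). Assume (c). Taking $A=\bfk$ shows that $H$ has finitely generated cohomology. If $H$ were not semisimple, Lemma~\ref{lem:nonnil} and Theorem~\ref{thm:example} would contradict (c).

(2) Proposition~\ref{prop:positive}(b) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Suppose that $H$ is not cosemisimple, so that $H^\vee$ is not semisimple. By (1) and Lemma~\ref{lem:Fg-fgc}, there is an $H^\vee$-module algebra $A_0$ satisfying (Fg) such that $A=A_0\#H^\vee$ does not. By \eqref{eq:duality}, the algebra $A\#H$ is Morita equivalent to $A_0$, so it satisfies (Fg). Thus (c) fails.
\end{proof}

\subsection{The \c{S}tefan spectral sequence}

For $B=A\#\bfk G$ and $N=B$, the spectral sequence \eqref{eq:Stefan} is a spectral sequence of algebras converging to the algebra $\HH^*(B)$; see \cite{Neg15,LNZZ26}. The use of $p$-th powers in the next proof is that of \cite{NWW21}.

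\begin{corollary}\label{cor:SS}
Let $\chr\bfk=p>0$ and let $G$ be a finite group of order divisible by $p$. There is a finite-dimensional algebra $A$ with an action of $G$ such that the spectral sequence
\[
\rmE_2=\rmH^*(G,\HH^*(A,B))\Longrightarrow\HH^*(B),\qquad B=A\#\bfk G,
\]
has the following properties. The algebra $\rmE_2$ is a finite module over a finitely generated central subalgebra, and $\rmd_r\neq0$ for infinitely many $r$.
\end{corollary}

\begin{proof}
The algebra $\bfk G$ is nonsemisimple and has finitely generated cohomology. Let $A$ be the algebra of Theorem~\ref{thm:example}. By (Fg) and Noether's theorem, $Z=\HH^{\ev}(A)^G$ is finitely generated and $\HH^*(A,B)$ is a finite $Z$-module. The image of $Z$ in $\HH^*(A,B)$ is central, because the left and right actions of $\HH^{\ev}(A)$ on $\HH^*(A,B)$ agree.

Evens' theorem \cite{Eve61} states that $\rmH^*(G,M)$ is Noetherian over $\rmH^*(G,Z)$ whenever $M$ is a $ZG$-module that is Noetherian over $Z$. Hence $\rmE_2$ is finite over the image $C$ of $\rmH^{\ev}(G,\bfk)\ot Z$. This image is central and is generated by finitely many bihomogeneous elements $c_i$ of even total degree.

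If $c\in\rmE_r$ is central of even total degree, then $\rmd_r(c^p)=0$, and the class of $c^p$ is central in $\rmE_{r+1}$. Suppose that $\rmd_r=0$ for all $r\geq n$. Then the elements $c_i^{p^n}$ are permanent cycles, and $\rmE_2$ is finite over the algebra $C'$ that they generate. So the subquotient $\rmE_\infty$ is finite over $C'$ as well. It follows that $\rmE_\infty$, and hence $\HH^*(B)$, is a finitely generated algebra. This contradicts Theorem~\ref{thm:example}.
\end{proof}

\subsection{Examples}

\begin{example}[\textbf{Skew group algebras and strongly graded algebras}]
Let $G$ be a finite group and $H=\bfk G$. The $H$-Galois extensions are the strongly $G$-graded algebras $B$, with $A=B_1$. By Theorem~\ref{thm:main}, (Fg) always passes from $B$ to $B_1$. It passes from $B_1$ to $B$ for all such $B$ if and only if $|G|$ is invertible in $\bfk$. When $|G|$ is not invertible, Theorem~\ref{thm:example} gives a skew group algebra for which $\rmH^*(A\#\bfk G,\bfk)$ is not finitely generated. Thus the hypothesis on permanent cycles in \cite[Theorem 3.1]{NW14} cannot be replaced by (Fg) for $A$, even for a cyclic group of order $p$ over $\mathbb F_p$.
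\end{example}

\begin{example}[\textbf{Rings of invariants}]
Let $H=(\bfk G)^\vee$. The $H$-Galois extensions are the Galois extensions $B/B^G$ with group $G$. Here (Fg) always passes from $B^G$ to $B$. If $\chr\bfk$ divides $|G|$, there is such an extension in which $B$ satisfies (Fg) and $\HH^*(B^G)$ is not finitely generated modulo nilpotent elements.
\end{example}

\begin{example}[\textbf{Finite group schemes and small quantum groups}]
Finite-dimensional cocommutative Hopf algebras have finitely generated cohomology \cite{FS97}. So do the small quantum groups $u_q(\mathfrak g)$ over $\mathbb C$ treated in \cite{GK93}. By Lemma~\ref{lem:nonnil}, Theorem~\ref{thm:example} applies to all nonsemisimple members of these families. In each case
\[
\bfk\to A\to A\#H\to H\to\bfk
\]
is an extension of augmented algebras whose outer terms have finitely generated cohomology and whose middle term does not.
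\end{example}

\begin{example}[\textbf{An exterior algebra}]\label{ex:exterior}
In characteristic $0$, the failure of (Fg) can occur with $A$ local and self-injective. Let $H=\bfk\langle g,v\rangle/(g^2-1,\,v^2,\,gv+vg)$ be Sweedler's Hopf algebra, with $g$ grouplike and $\Delta(v)=v\ot1+g\ot v$. Let $A$ be the exterior algebra on $a,b$, which satisfies (Fg) by \cite{BO08}. The formulas
\[
g\cdot a=-a,\qquad g\cdot b=-b,\qquad v\cdot a=ab,\qquad v\cdot b=0
\]
make $A$ an $H$-module algebra. Then $A\#H=B_0\#\bfk\langle g\rangle$, where $B_0$ is generated by $a,b,v$ with relations
\[
a^2=b^2=v^2=ab+ba=vb+bv=0,\qquad va+av=ab .
\]
The quadratic dual of $B_0$ is the algebra $U$ generated by $\alpha,\beta$ and a central element $\upsilon$, with $\beta\alpha-\alpha\beta=\upsilon\alpha$. It has a PBW basis, so it is Koszul. Hence $\rmH^*(A\#H,\bfk)$ is, up to passing to the opposite algebra, the even part $U^{\ev}$.

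An element of $U^{\ev}$ that commutes with $\beta\upsilon$ lies in $\bfk[\beta,\upsilon]$. If it also commutes with $\alpha\upsilon$, it is invariant under $\beta\mapsto\beta+\upsilon$, so it lies in $\bfk[\upsilon]$. Thus $U^{\ev}$ is not finite over its center. By Lemma~\ref{lem:Fg-fgc}, $A\#H$ does not satisfy (Fg).
\end{example}

\begin{remark}
The algebra $A$ of Theorem~\ref{thm:example} is not self-injective, since the resolutions \eqref{eq:res} do not split. Example~\ref{ex:exterior} relies on the infinite order of $\beta\mapsto\beta+\upsilon$, and so on characteristic $0$. We do not know whether, in positive characteristic, there is a self-injective algebra $A$ satisfying (Fg) and a Hopf algebra $H$ with finitely generated cohomology such that $A\#H$ fails (Fg).
\end{remark}

\end{document}
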